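\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\UT}{U_{\textup{T}}}
\newcommand{\xT}{x_{\textup{T}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Variance}}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}

\title{Gaussian fluctuations of conditional first passage times\\ under fast inactivation}
\author{Claude}
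\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mortal searcher can be inactivated before it reaches its target. Lawley found the leading order moments of the first passage time (FPT) of such a searcher, conditioned on success, when the inactivation time is gamma distributed with a large rate $\lambda$. We extend this formula to a wide class of inactivation times and, for diffusive searchers, we bound its error and determine the fluctuations around it. For gamma inactivation and Lipschitz diffusivities and obstacles, the relative error is $O(\lambda^{-1/3})$, and one circular obstacle shows that this rate is optimal. Moreover, the conditional FPT is asymptotically Gaussian with variance $L/(4\sqrt{D}\lambda^{3/2})$, where $D$ is the diffusivity and $L$ is the geodesic distance to the target. We give a necessary and sufficient condition for this Gaussian law. Under a mild thickness assumption, the condition holds for diffusivities of H\"older exponent greater than $2/3$, and it can fail at $2/3$. The main tool is an entropy inequality which allows Varadhan's short time formula to be differentiated in time, with no assumptions on curvature or on the structure of shortest paths.
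\end{abstract}

\section{Introduction}

A signaling molecule diffusing from the cell membrane to the nucleus may be degraded or deactivated on the way. Its arrival time $\tau$ is an example of a first passage time (FPT), and a searcher with a finite lifetime $\sigma$ is called mortal \cite{meerson}. Only searchers with $\tau<\sigma$ deliver the signal, so one wants the distribution of $\tau$ conditioned on this event. Ma et al.\ \cite{ma} computed this distribution in reconstructed human B cells. They found that fast inactivation makes the arrival time more precise and less sensitive to the organelles that obstruct the search.

Lawley \cite{source} gave a general explanation. Write $F(t):=\P(\tau\le t)$ and suppose that
\begin{align}\label{log}
\lim_{t\to0+}t\ln F(t)=-C<0.
\end{align}
For diffusive search, \eqref{log} is a form of Varadhan's formula \cite{varadhan,norris,uni}. It holds with $C=L^2/(4D)$, where $D$ is a characteristic diffusivity and $L$ is the geodesic distance to the target. The main theorem of \cite{source} states that if $\sigma$ is an independent gamma random variable with rate $\lambda$, then for $m\ge1$,
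\begin{align}\label{old}
\E[\tau^m\,|\,\tau<\sigma]\sim(C/\lambda)^{m/2}\quad\text{as }\lambda\to\infty.
\end{align}
Here and below, $f\sim g$ stands for $f/g\to1$.

Formula \eqref{old} comes with no error estimate, and for the variance it gives only the bound $o(1/\lambda)$. It therefore does not say how precise the signal is. Finer results on related problems, such as fastest FPTs \cite{gumbel} and frequent resetting \cite{linn}, assume more detailed short time behavior, typically
\begin{align}\label{exact}
F(t)\sim At^pe^{-C/t}\quad\text{as }t\to0+.
\end{align}
However, \eqref{exact} is not available in the crowded domains that motivate the problem. When the shortest path runs along an obstacle, the logarithm of the heat kernel contains an additional term of order $t^{-1/3}$ \cite{hsu,ikeda}, and \eqref{exact} fails already for a circular obstacle (see section~\ref{sharp}).

In this paper, we find the variance and the limiting distribution of the conditional FPT without computing any short time expansion. We show that, for a diffusion, the size of the error in \eqref{log} controls the logarithmic derivative of the FPT density. A one-sided bound on $F$ then suffices, and we prove such a bound in rough geometries.

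Section~\ref{summary} gives an overview of the results. Section~\ref{math} contains the main theorem and its proof. Section~\ref{examples} verifies the hypotheses for broad classes of searchers and shows that the exponents are sharp. Section~\ref{discussion} treats some consequences and compares the results and methods with earlier work.

\section{Summary of main results}\label{summary}

We measure the error in \eqref{log} by
\begin{align}\label{R}
R(t):=\big|\ln F(t)+C/t\big|+|\ln t|,
\end{align}
so that \eqref{log} says $R(t)=o(1/t)$. Let $\tau$ be the FPT of a diffusion with space-dependent diffusivity, bounded drift, reflecting obstacles, and a perfectly or partially absorbing target. Assume \eqref{log} with $C=L^2/(4D)$. Our basic estimate (Proposition~\ref{density}) is that the density $f=F'$ satisfies
\begin{align}\label{diff}
\frac{f'(t)}{f(t)}=\frac{C}{t^2}+O\Big(\frac{R(t)}{t}\Big)\quad\text{as }t\to0+.
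\end{align}
From \eqref{diff} we deduce (Theorem~\ref{main}) that the conditional moments are $t_\lambda^m\big(1+O(t_\lambda R(t_\lambda))\big)$. The time $t_\lambda$ is explicit, and the inactivation time may be gamma, Weibull, lognormal, and so on. We also prove that the conditional FPT obeys a central limit theorem with explicit centering and scaling \emph{if and only if} $R(t)=o(t^{-1/2})$.

Theorem~\ref{holder} shows that $R(t)=O(t^{-(2-\alpha)/(2+\alpha)})$ if the diffusivity is H\"older continuous with exponent $\alpha$, the obstacles have Lipschitz boundaries, and the target and initial distribution are not extremely thin. For Lipschitz diffusivities and gamma inactivation, we obtain
\begin{align}
\E[\tau^m\,|\,\tau<\sigma]&=\Big(\frac{L}{2\sqrt{D\lambda}}\Big)^m\big(1+O(\lambda^{-1/3})\big),\label{sum1}\\
\Var[\tau\,|\,\tau<\sigma]&=\frac{L}{4\sqrt{D}\,\lambda^{3/2}}\big(1+O(\lambda^{-1/12})\big),\label{sum2}
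\end{align}
and the conditional FPT is asymptotically Gaussian. The shortest path need not be unique, and it may touch the obstacles in any manner. The exponent $1/3$ in \eqref{sum1} cannot be improved. The Gaussian law holds for all $\alpha>2/3$, and for each $\alpha\le2/3$ there is an example in which it fails.

\section{General analysis of the conditional FPT}\label{math}

We first specify the inactivation times and the searchers. The letters $c$ and $K$ denote positive constants which do not depend on $t$ or $\lambda$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Kg$.

\begin{definition}
We call $\sigma=Y/\lambda$ a \textbf{regular inactivation time with rate $\lambda>0$ and index $\gamma\ge0$} if $Y>0$ has survival probability $\P(Y>y)=e^{-H(y)}$ with $H(y)=\int_0^yh$, where the hazard rate $h>0$ is $C^2$ on $(0,\infty)$, $yh(y)$ is bounded near $0$, and
\begin{align*}
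yh(y)\to\infty,\qquad \frac{yh'(y)}{h(y)}\to\gamma-1,\qquad \frac{y^2h''(y)}{h(y)}=O(1)\qquad\text{as }y\to\infty.
\end{align*}
\end{definition}

Examples are the gamma distributions ($\gamma=1$), the Weibull distributions $H(y)=y^\gamma$ with $\gamma>0$, and the lognormal distributions ($\gamma=0$). Given $C>0$, we define $t_\lambda>0$ and $s_\lambda>0$ for large $\lambda$ by
\begin{align}\label{ts}
\lambda t_\lambda^2\,h(\lambda t_\lambda)=C,\qquad s_\lambda^{-2}:=\frac{2C}{t_\lambda^3}+\lambda^2h'(\lambda t_\lambda).
\end{align}
Lemma~\ref{exponent} shows that this is well defined, that $t_\lambda\to0$, and that $s_\lambda^2\sim t_\lambda^3/((1+\gamma)C)$. For instance, $t_\lambda=(C/(\gamma\lambda^\gamma))^{1/(1+\gamma)}$ in the Weibull case.

\begin{definition}
Let $M$ be the compact closure of a connected open subset of a smooth $d$-dimensional Riemannian manifold. Assume that $\partial M$ is empty or Lipschitz, meaning that $M$ is locally the region above a Lipschitz graph. Let $X$ be the diffusion on $M$ with generator
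\begin{align*}
\cL v=D\operatorname{div}(a\nabla v)+b\cdot\nabla v
\end{align*}
and conormal reflection at $\partial M$. Here $a$ is continuous, symmetric, and positive definite, and $b$ is bounded and measurable. The initial distribution $\mu$ has support $U_0$, and the target $\UT\subset M$ is a nonempty closed set disjoint from $U_0$. A \textbf{diffusive FPT} is either of the following.
\begin{enumerate}[(i)]
\item (Perfect absorption.) $\tau=\inf\{t\ge0:X(t)\in\UT\}$.
\item (Partial absorption.) $\UT\subset\partial M$ and $\tau=\inf\{t\ge0:\kappa\,l(t)>\mathsf{e}\}$, where $\kappa>0$, $l$ is the boundary local time on $\UT$, and $\mathsf{e}$ is an independent unit exponential.
\end{enumerate}
Let $\dist$ be the geodesic distance in $M$ for the metric $a^{-1}$. For a diffusive FPT we always set $L:=\dist(U_0,\UT)>0$ and $C:=L^2/(4D)$.
\end{definition}

Our main theorem is the following.

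\begin{theorem}\label{main}
Let $\tau$ be a random variable satisfying \eqref{log}, let $\sigma$ be an independent regular inactivation time, and let $m>0$. The following hold as $\lambda\to\infty$.
\begin{enumerate}[(a)]
\item $\E[\tau^m\,|\,\tau<\sigma]\sim t_\lambda^m$.
\item If $\tau$ is a diffusive FPT, then
\begin{align*}
\E[\tau^m\,|\,\tau<\sigma]=t_\lambda^m\Big(1+O\big(t_\lambda R(t_\lambda)\big)\Big).
\end{align*}
\item If $\tau$ is a diffusive FPT, then $Z_\lambda:=(\tau-t_\lambda)/s_\lambda$, conditioned on $\tau<\sigma$, converges in distribution to a standard normal $Z$ if and only if
\begin{align}\label{half}
\ln F(t)=-C/t+o(t^{-1/2})\quad\text{as }t\to0+.
\end{align}
In that case $\delta_\lambda:=\sqrt{t_\lambda}\,R(t_\lambda)\to0$, and
\begin{align}\label{tv}
\sup_{|\varphi(z)|\le1+|z|^m}\big|\E[\varphi(Z_\lambda)\,|\,\tau<\sigma]-\E[\varphi(Z)]\big|=O(\delta_\lambda),
\end{align}
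where the supremum is over measurable functions $\varphi$.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{source}, since $t_\lambda\sim\sqrt{C/\lambda}$ for gamma inactivation. The bound \eqref{tv} gives convergence in total variation and convergence of all moments of $Z_\lambda$.

\begin{remark}\label{counter}
Parts (b) and (c) are false for general random variables. Let $\tau$ have a density proportional to $t^{-2}e^{-C/t}(2+\sin t^{-1/2})$, so that $R(t)=O(|\ln t|)$, and let $\sigma$ be exponential. Along the rates with $t_\lambda^{-1/2}\in2\pi\mathbb{Z}$, the conditional density of $Z_\lambda$ tends to a multiple of $e^{-z^2/2}(2-\sin(z/\sqrt{8C}))$. This limit is neither Gaussian nor centered. Hence the proof must use the structure of the diffusion, and not only the size of $R$.
\end{remark}

For gamma inactivation the theorem takes an explicit form.

\begin{corollary}\label{cor}
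Let $\tau$ be a diffusive FPT with $R(t)=O(t^{-\nu})$ for some $\nu\in(0,1)$. Let $\sigma$ be an independent gamma random variable with rate $\lambda$ and shape $\beta>0$. Then for $m>0$,
\begin{align*}
\E[\tau^m\,|\,\tau<\sigma]=\Big(\frac{L}{2\sqrt{D\lambda}}\Big)^m\big(1+O(\lambda^{-(1-\nu)/2})\big).
\end{align*}
If $\nu<1/2$, then
\begin{align*}
\Var[\tau\,|\,\tau<\sigma]=\frac{L}{4\sqrt D\,\lambda^{3/2}}\big(1+O(\lambda^{-(1-2\nu)/4})\big),\qquad
\frac{\sqrt{\Var[\tau\,|\,\tau<\sigma]}}{\E[\tau\,|\,\tau<\sigma]}\sim\Big(\frac{D}{\lambda L^2}\Big)^{1/4},
\end{align*}
and $\big(\tau-L/(2\sqrt{D\lambda})\big)/\big(L/(4\sqrt D\lambda^{3/2})\big)^{1/2}$ is conditionally asymptotically standard normal.
\end{corollary}

The next proposition is the step that uses the diffusion.

\begin{proposition}\label{density}
A diffusive FPT has a smooth density $f$ on $(0,\infty)$, and $F(t)\le t^{-K}e^{-C/t}$ for small $t$. If \eqref{log} holds, then for small $t$,
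\begin{align}\label{dens}
0<f(t)\le t^{-K}e^{-C/t-cR(t)},\qquad\Big|\frac{f'(t)}{f(t)}-\frac{C}{t^2}\Big|\le K\frac{R(t)}{t},
\end{align}
and $R(s)\asymp R(t)$ uniformly for $s\in[t/2,2t]$.
\end{proposition}

Before giving the proofs, we outline the idea. The ratio $f'/f$ is the conserved energy of the searcher conditioned to arrive at time $t$. A searcher moving at constant speed along a shortest path would have energy $C/t^2$. Departures from this motion are paid for in entropy, and the total entropy available is of order $R(t)$. In the formula for the energy, the terms that are linear in the departure form a time derivative, so they reduce to contributions from the two endpoints. The remaining terms are quadratic and are bounded by the entropy. Given \eqref{dens}, the logarithm of the conditional density varies like $-C/t-H(\lambda t)$, up to an error $O(s_\lambda R(t_\lambda)/t_\lambda)=O(\delta_\lambda)$ over one standard deviation.

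\subsection{Three lemmas and the proof of Theorem~\ref{main}}\label{three}

We abbreviate $\theta:=t_\lambda$ and $\E_\lambda:=\E[\,\cdot\,|\,\tau<\sigma]$, and we define
\begin{align*}
\Phi(t):=\frac Ct+H(\lambda t),\qquad\Psi(x):=\frac{\theta}{C}\big(\Phi(\theta x)-\Phi(\theta)\big).
\end{align*}

\begin{lemma}\label{exponent}
For large $\lambda$, the first equation in \eqref{ts} has a unique solution. It is continuous in $\lambda$, with $t_\lambda\to0$ and $\lambda t_\lambda\to\infty$. Further, $\Psi(1)=\Psi'(1)=0$, $\Psi''(1)=\theta^3/(Cs_\lambda^2)\to1+\gamma$, and
\begin{gather*}
\Psi(x)\ge(1-x^{-1/2})^2\quad\text{for }x>0,\\
(x-1)\Psi'(x)\ge c(x-1)^2\quad\text{and}\quad|\Psi'''(x)|\le K\quad\text{for }x\in[\tfrac12,\tfrac32].
\end{gather*}
\end{lemma}

\begin{lemma}\label{local}
Under the assumptions of Theorem~\ref{main}(a), for each $\eta\in(0,1)$ there is a $c>0$ such that $\E_\lambda[(1+\tau^m)1_{|\tau/\theta-1|>\eta}]\le e^{-c/\theta}$ for large $\lambda$.
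\end{lemma}

The third lemma concerns the diffusion. Replacing $a$ by $Da$ and $L$ by $L/\sqrt D$ does not change $C$, so we take $D=1$ in all arguments about $X$. We write $|\xi|_a^2:=\xi\cdot a\xi$, and we fix $b_*$ with $|b\cdot\xi|\le b_*|\xi|_a$ for all $\xi$. We use two standard facts.

First, $X$ is a Feller diffusion with a continuous transition density $q$, and
\begin{align}\label{gauss}
c\,t^{-d/2}e^{-K\dist(x,y)^2/t}\le q_t(x,y)\le K\,t^{-d/2}e^{-c\dist(x,y)^2/t},\quad x,y\in M,\ 0<t\le1.
\end{align}
These are Aronson's bounds \cite{aronson}; see \cite{gyrya,lierl} for reflecting boundaries and drifts. Balls $B(x,r)\subset M$ of radius $r\le1$ have volume $\asymp r^d$.

Second, $T_tg(x):=\E_x[g(X(t))1_{t<\tau}]$ is the analytic semigroup on $L^2(M\setminus\UT)$ associated with the form
\begin{align*}
\cE(v,p):=\int_M\big(\nabla v\cdot a\nabla p-p\,b\cdot\nabla v\big)\,\dd x+\kappa\int_{\UT\cap\partial M}vp\,\dd S,\qquad v,p\in\mathcal V;
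\end{align*}
see \cite{fot,oshima,ouhabaz}. For partial absorption, $\mathcal V=H^1(M)$, and $l$ is normalized to have Revuz measure equal to the surface measure $S$ on $\UT$. For perfect absorption, $\mathcal V$ is the $H^1$ closure of the Lipschitz functions that vanish near $\UT$, and we put $\kappa=0$ in $\cE$. Functions are extended by zero to $M$. The algebra $\mathcal V\cap L^\infty$ is stable under multiplication by Lipschitz functions and under composition with $C^1$ functions that vanish at zero.

Set $\rho:=\min\{L,\dist(\cdot,\UT)\}$. Then $\rho=0$ on $\UT$, $\rho=L$ on $U_0$, and $|\nabla\rho|_a\le1$ almost everywhere. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

\begin{lemma}\label{entropy}
Let $\phi,\psi\ge0$ be bounded, and let $I(t):=\int\phi\,T_t\psi\,\dd x$. If $t\in(0,1]$ and $I(t)>0$, then
\begin{align*}
\Big|t\frac{I'(t)}{I(t)}-\frac{L^2}{4t}\Big|\le4\mathcal R+2b_*L+3b_*^2t,\quad\text{where}\quad
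\mathcal R:=\ln\frac{\|e^{L(L-\rho)/t}\phi\|\,\|e^{L\rho/t}\psi\|}{I(t)}-\frac{L^2}{4t}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{local} gives
\begin{align*}
(1-\eta)^m(1-e^{-c/\theta})\le\theta^{-m}\E_\lambda[\tau^m]\le(1+\eta)^m+\theta^{-m}e^{-c/\theta}.
\end{align*}
Letting $\lambda\to\infty$ and then $\eta\to0$ proves (a).

Now let $\tau$ be a diffusive FPT. The conditional density $\pi(x)$ of $V:=\tau/\theta$ is proportional to $f(\theta x)e^{-H(\lambda\theta x)}$. By Proposition~\ref{density},
\begin{align}\label{score}
\frac{\pi'(x)}{\pi(x)}=-\frac C\theta\Psi'(x)+O(R(\theta))\quad\text{uniformly for }x\in[\tfrac12,\tfrac32].
\end{align}

\emph{Proof of (b).} Put $\eps_\lambda:=\theta R(\theta)$, so that $\theta\le\eps_\lambda\to0$. If $\varphi$ is a fixed smooth function supported in $(\frac12,\frac32)$, then $\int(\varphi\pi)'=0$ and \eqref{score} give
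\begin{align*}
\E_\lambda[\varphi(V)\Psi'(V)]=\frac\theta C\E_\lambda[\varphi'(V)]+O(\eps_\lambda)=O(\eps_\lambda).
\end{align*}
Let $\chi\ge0$ be such a function which equals $1$ on $[\frac34,\frac54]$. The choice $\varphi(x)=\chi(x)(x-1)$ and Lemma~\ref{exponent} yield $\E_\lambda[\chi(V)(V-1)^2]=O(\eps_\lambda)$. Since $\Psi'(x)=\Psi''(1)(x-1)+O((x-1)^2)$, the choice $\varphi=\chi$ then yields $\E_\lambda[\chi(V)(V-1)]=O(\eps_\lambda)$. We expand $V^m=1+m(V-1)+O((V-1)^2)$ on the support of $\chi$, and we use Lemma~\ref{local} for the terms containing $1-\chi$. This gives $\E_\lambda[V^m]=1+O(\eps_\lambda)$.

\emph{Sufficiency in (c).} Assume \eqref{half}, so that $\sqrt\theta\le\delta_\lambda\to0$. Let $\varrho$ be the conditional density of $Z_\lambda$, and let $W:=\{z:|z|s_\lambda\le\theta/2\}$. Recall that $s_\lambda\asymp\theta^{3/2}$. For $z\in W$, integrating \eqref{score} gives
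\begin{align*}
\ln\frac{\varrho(z)}{\varrho(0)}=-\frac C\theta\Psi\Big(1+\frac{zs_\lambda}{\theta}\Big)+O(\delta_\lambda|z|).
\end{align*}
By Lemma~\ref{exponent}, the quantity $(C/\theta)\Psi(1+zs_\lambda/\theta)$ is at least $cz^2$ on $W$, and it equals $z^2/2+O(\sqrt\theta|z|^3)$. Since $|e^u-e^v|\le|u-v|\max\{e^u,e^v\}$, we get
\begin{align}\label{pointwise}
\Big|\frac{\varrho(z)}{\varrho(0)}-e^{-z^2/2}\Big|\le K\delta_\lambda(1+|z|^3)e^{-cz^2+K|z|},\quad z\in W.
\end{align}
The integral of $(1+|z|^m)(\varrho(z)+e^{-z^2/2})$ outside $W$ is $O(e^{-c/\theta})$ by Lemma~\ref{local}. Integrating \eqref{pointwise} therefore gives $\varrho(0)=(2\pi)^{-1/2}+O(\delta_\lambda)$. Integrating it against $1+|z|^m$ then gives \eqref{tv}.

\emph{Necessity in (c).} Assume the convergence in distribution. Fix $\eta>0$ and set $\theta_n:=(\eta n)^{-2}$. For large $n$, choose $\lambda_n\to\infty$ with $t_{\lambda_n}=\theta_n$. Define
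\begin{align*}
A_n:=(\theta_{n+1},\theta_n],\qquad w_n:=\int_{A_n}e^{C/t}f(t)\,\dd t.
\end{align*}
Both $A_n$ and $A_{n-1}$ have length $\sim2\eta\theta_n^{3/2}$. In the variable $Z_{\lambda_n}$, they therefore converge to $[-z_0,0]$ and $[0,z_0]$, where $z_0=2\eta\sqrt{(1+\gamma)C}$. The conditional density of $\tau$ is proportional to $e^{-\Phi(t)}e^{C/t}f(t)$, and $\Phi(\theta+zs_\lambda)-\Phi(\theta)\to z^2/2$ locally uniformly. Hence
\begin{align*}
\frac{w_n}{w_{n-1}}=\frac{\E_{\lambda_n}[e^{\Phi(\tau)-\Phi(\theta_n)}1_{\tau\in A_n}]}{\E_{\lambda_n}[e^{\Phi(\tau)-\Phi(\theta_n)}1_{\tau\in A_{n-1}}]}\to\frac{z_0/\sqrt{2\pi}}{z_0/\sqrt{2\pi}}=1,
\end{align*}
and so $\ln w_n=o(n)$. For $t\in A_{n-1}$ we have $F(t)\ge e^{-C/\theta_{n+1}}w_n$ and $1/\theta_{n+1}-1/t\le4\eta^2n$. Since $\sqrt t\sim1/(\eta n)$, it follows that
\begin{align*}
\liminf_{t\to0+}\sqrt t\,\big(\ln F(t)+C/t\big)\ge-4C\eta.
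\end{align*}
As $\eta$ is arbitrary, this and the upper bound on $F$ in Proposition~\ref{density} prove \eqref{half}.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor}, Lemmas~\ref{exponent}--\ref{entropy}, and Proposition~\ref{density}}

\begin{proof}[Proof of Corollary~\ref{cor}]
The gamma hazard rate satisfies $1/h(y)=\int_0^\infty(1+s/y)^{\beta-1}e^{-s}\,\dd s$. Thus $h=1+O(y^{-1})$, $h'=O(y^{-2})$, and $h''=O(y^{-3})$ as $y\to\infty$, while $h(y)\sim y^{\beta-1}/\Gamma(\beta)$ as $y\to0$. Hence $\sigma$ is regular with $\gamma=1$, and \eqref{ts} gives
\begin{align*}
t_\lambda=\sqrt{C/\lambda}\,\big(1+O(\lambda^{-1/2})\big),\qquad s_\lambda^2=\tfrac12\sqrt C\,\lambda^{-3/2}\big(1+O(\lambda^{-1/2})\big).
\end{align*}
In particular, $t_\lambda-\sqrt{C/\lambda}=o(s_\lambda)$. Now apply Theorem~\ref{main}(b), and apply \eqref{tv} with $m=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exponent}]
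Let $G(y):=y^2h(y)$, so that $yG'/G\to1+\gamma\ge1$. Choose $y_0$ so that $\frac12\le yG'/G\le K$ for $y\ge y_0$. On $(0,y_0]$ we have $G(y)\le Ky$. For large $\lambda$, the equation $G(y)=C\lambda$ thus has a unique solution $y_\lambda$, which is continuous in $\lambda$ and tends to infinity. This equation is the first one in \eqref{ts}, with $t_\lambda=y_\lambda/\lambda=C/(y_\lambda h(y_\lambda))\to0$.

With $g(x):=G(y_\lambda x)/G(y_\lambda)$, differentiation gives $\Psi'(x)=(g(x)-1)/x^2$. Hence $\Psi'(1)=0$ and $\Psi''(1)=g'(1)\to1+\gamma$. Also $\Psi''(1)=\theta^3\Phi''(\theta)/C=\theta^3/(Cs_\lambda^2)$. The bound $yG'/G\ge\frac12$ implies that $g(x)\ge\sqrt x$ for $x\ge1$ and that $g(x)\le\sqrt x$ for $y_0/y_\lambda\le x\le1$. For $x<y_0/y_\lambda$ we have $g(x)\le Kx/(y_\lambda h(y_\lambda))\le\sqrt x$ as well. This gives the bound on $(x-1)\Psi'(x)$, and
\begin{align*}
\Psi(x)\ge\int_1^x(\sqrt r-1)r^{-2}\,\dd r=(1-x^{-1/2})^2.
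\end{align*}
Finally, $g$, $g'$, and $g''$ are bounded on $[\frac12,\frac32]$ by the assumptions on $h$, which bounds $\Psi'''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $S_\sigma(t):=e^{-H(\lambda t)}$. By independence, $\E_\lambda[\varphi(\tau)]=\E[\varphi(\tau)S_\sigma(\tau)]/\P(\tau<\sigma)$, and \eqref{log} gives
\begin{align}\label{mass}
\P(\tau<\sigma)\ge F(\theta)S_\sigma(\theta)=e^{-\Phi(\theta)-o(1/\theta)}.
\end{align}
By Lemma~\ref{exponent}, there is a $c_\eta>0$ with $\Psi(x)\ge c_\eta(1+1/x)$ whenever $|x-1|\ge\eta/2$. Fix $0<\eps<\min\{\eta,c_\eta\}/4$. Let $x_j:=(1+\eps)^j$ for $j\in\mathbb Z$, and let $J$ be the least integer with $x_J\ge1/\eps$. For large $\lambda$, we have $\theta x_J\le1$ and $F(t)\le e^{-C/((1+\eps)t)}$ for all $t\le\theta x_J$. Hence for $j<J$,
\begin{align*}
\E[S_\sigma(\tau)1_{x_j<\tau/\theta\le x_{j+1}}]\le F(\theta x_{j+1})S_\sigma(\theta x_j)\le\exp\Big(-\Phi(\theta)-\frac C\theta\Big[\Psi(x_j)-\frac{2\eps}{x_j}\Big]\Big).
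\end{align*}
If $(x_j,x_{j+1}]$ is not contained in $[1-\eta,1+\eta]$, then $|x_j-1|\ge\eta/2$, and the square bracket is at least $\frac12c_\eta(1+1/x_j)$. The sum over these $j$ is therefore at most $Ke^{-\Phi(\theta)-c/\theta}$. Note that $1+\tau^m\le2$ on these intervals, and that $\P(\tau\le0)=0$.

For large $\lambda$, the function $(1+t^m)S_\sigma(t)$ is decreasing on $[\theta,\infty)$, because $yh(y)\to\infty$. The event $\tau>\theta x_J$ thus contributes at most
\begin{align*}
2S_\sigma(\theta x_J)=2\exp\Big(-\Phi(\theta)-\frac C\theta\Big[\Psi(x_J)-\frac1{x_J}\Big]\Big)\le2e^{-\Phi(\theta)-c/\theta}.
\end{align*}
Dividing by \eqref{mass} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{entropy}]
Fix $t$ and write $I=I(t)$. For $s\in[0,t]$, let $p=p_s:=T_s^*\phi$ and $v=v_s:=T_{t-s}\psi$. These functions are nonnegative, and they are uniformly bounded by \eqref{gauss}. They belong to $C([0,t];L^2)\cap L^2(0,t;\mathcal V)$ and are smooth in $s\in(0,t)$ with values in $\mathcal V$. For $g\in\mathcal V$,
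\begin{align}\label{weak}
\int g\,\partial_sp\,\dd x=-\cE(g,p),\qquad\int g\,\partial_sv\,\dd x=\cE(v,g).
\end{align}
Moreover, $\int p_sv_s\,\dd x=I$ for every $s$. Define
\begin{align*}
\langle g\rangle_s:=\frac1I\int_{\{p_sv_s>0\}}g\,p_sv_s\,\dd x,\qquad\av{g}:=\int_0^t\langle g\rangle_s\,\dd s,\qquad
\mathcal K:=\frac\kappa I\int_0^t\int_{\UT\cap\partial M}pv\,\dd S\,\dd s\ge0.
\end{align*}
On $\{pv>0\}$, let $\xi:=\nabla p/p$ and $\zeta:=\nabla v/v$. Recall that the gradient of an $H^1$ function vanishes almost everywhere on its zero set.

\emph{Step 1: four identities.} We claim that
\begin{align}
tI'(t)/I&=\av{-\xi\cdot a\zeta+b\cdot\zeta}-\mathcal K,\label{i1}\\
\langle\rho\rangle_t-\langle\rho\rangle_0&=\av{\nabla\rho\cdot a(\zeta-\xi)+b\cdot\nabla\rho},\label{i2}\\
\langle\ln v\rangle_t-\langle\ln v\rangle_0&=\av{|\zeta|_a^2}+\mathcal K,\label{i3}\\
\langle\ln p\rangle_0-\langle\ln p\rangle_t&=\av{|\xi|_a^2-b\cdot(\xi+\zeta)}+\mathcal K.\label{i4}
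\end{align}
Since $I'(t)=-\cE(v_s,p_s)$ for each $s\in(0,t)$, integrating in $s$ gives \eqref{i1}. By \eqref{weak},
\begin{align*}
\frac{\dd}{\dd s}\int\rho pv=\cE(v,\rho p)-\cE(\rho v,p)=\int\nabla\rho\cdot a(p\nabla v-v\nabla p)+\int pv\,b\cdot\nabla\rho,
\end{align*}
which gives \eqref{i2}. For $\eta>0$ and $r\ge0$, let
\begin{align*}
\Theta(r):=(r+\eta)\ln(r+\eta)-\eta\ln\eta,\qquad\vartheta(r):=r\Theta'(r)-\Theta(r)=r-\eta\ln(1+r/\eta).
\end{align*}
Then $\Theta(0)=0$ and $\Theta''(r)=1/(r+\eta)$, and \eqref{weak} yields
\begin{align*}
\frac{\dd}{\dd s}\int p\,\Theta(v)&=\cE(v,p\Theta'(v))-\cE(\Theta(v),p)=\int\frac{p|\nabla v|_a^2}{v+\eta}+\kappa\int p\,\vartheta(v)\,\dd S,\\
-\frac{\dd}{\dd s}\int v\,\Theta(p)&=\cE(v\Theta'(p),p)-\cE(v,\Theta(p))\\
&=\int\frac{v|\nabla p|_a^2}{p+\eta}+\kappa\int v\,\vartheta(p)\,\dd S-\int b\cdot\Big(\vartheta(p)\nabla v+\frac{pv}{p+\eta}\nabla p\Big).
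\end{align*}
Integrate over $(0,t)$ and let $\eta\downarrow0$. Then $\Theta(r)\to r\ln r$ uniformly on bounded sets, and $0\le\vartheta(r)\uparrow r$. Dominated convergence applies to the drift term, and monotone convergence applies to the other terms on the right. This proves \eqref{i3} and \eqref{i4}, and it shows that $\av{|\xi|_a^2+|\zeta|_a^2}<\infty$.

\emph{Step 2: the entropy bound.} Let $k:=L/(2t)$, so that $kL-k^2t=L^2/(4t)$. Put $\tilde\xi:=\xi-k\nabla\rho$ and $\tilde\zeta:=\zeta+k\nabla\rho$, and define the nonnegative quantities
\begin{align*}
\mathcal J:=\av{|\tilde\xi|_a^2+|\tilde\zeta|_a^2+2k^2(1-|\nabla\rho|_a^2)}+2\mathcal K,\qquad\mathcal D:=k\langle L-\rho\rangle_0+k\langle\rho\rangle_t.
\end{align*}
Expanding the squares gives $\mathcal J=\av{|\xi|_a^2+|\zeta|_a^2+2k\nabla\rho\cdot a(\zeta-\xi)}+2k^2t+2\mathcal K$. We insert \eqref{i2}--\eqref{i4} and use $\xi+\zeta=\tilde\xi+\tilde\zeta$ to obtain
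\begin{align*}
\mathcal J+2\mathcal D=\Big\langle\ln\frac{e^{4k\rho}v}{p}\Big\rangle_t+\Big\langle\ln\frac{e^{4k(L-\rho)}p}{v}\Big\rangle_0-\frac{L^2}{2t}+\av{b\cdot(\tilde\xi+\tilde\zeta)-2k\,b\cdot\nabla\rho}.
\end{align*}
By Jensen's inequality, the first two terms on the right are at most $\ln(\|e^{2k\rho}\psi\|^2/I)$ and $\ln(\|e^{2k(L-\rho)}\phi\|^2/I)$, respectively. The first three terms therefore sum to at most $2\mathcal R$. The last term is at most $\mathcal J/2+b_*^2t+b_*L$. Hence
\begin{align}\label{budget}
\mathcal J+4\mathcal D\le4\mathcal R+2b_*L+2b_*^2t.
\end{align}

\emph{Step 3: the derivative.} We have $-\xi\cdot a\zeta=-\tilde\xi\cdot a\tilde\zeta-k\nabla\rho\cdot a(\zeta-\xi)-k^2|\nabla\rho|_a^2$. We substitute this into \eqref{i1} and evaluate the middle term by \eqref{i2}. The result is
\begin{align*}
t\frac{I'(t)}{I}-\frac{L^2}{4t}=-\mathcal D-\mathcal K+\av{-\tilde\xi\cdot a\tilde\zeta+k^2(1-|\nabla\rho|_a^2)}+\av{b\cdot\tilde\zeta}.
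\end{align*}
The second and third terms on the right have total absolute value at most $\mathcal J/2$. The fourth has absolute value at most $(\mathcal J+b_*^2t)/2$. The lemma now follows from \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
\emph{Step 1: representation of $f$.} Let $\eps\in(0,\frac12)$, and let $\phi$ be the density of the measure $\P(X(\eps)\in\dd y,\,\tau>\eps)$. Since $\rho=L$ on $U_0$, \eqref{gauss} gives
\begin{align}\label{phi}
\phi\le K\eps^{-d/2}e^{-c(L-\rho)^2/\eps}.
\end{align}
By the Markov property, $\P(\tau>\eps+s)=\int\phi\,T_s1$. Since the semigroup is analytic and $\eps$ is arbitrary, $F$ is smooth on $(0,\infty)$. Let $u_s(x):=\P_x(\tau\le s)=1-T_s1(x)$ and $\dot u_s:=\partial_su_s\ge0$. Then $T_r\dot u_s=\dot u_{r+s}$. With $\psi:=\dot u_{2\eps}$, we obtain
\begin{align*}
f(r+3\eps)=\int\phi\,T_r\psi\,\dd x=I(r),\quad r>0.
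\end{align*}

\emph{Step 2: a bound on $\psi$.} By \eqref{gauss}, there is a $K_1$ such that $\P_x(\dist(x,X(s))\le K_1\sqrt\eps)\ge\frac12$ for all $x\in M$ and $s\le\eps$. The searcher hits $\UT$ no later than time $\tau$. The strong Markov property at the hitting time and \eqref{gauss} thus give
\begin{align*}
u_\eps(y)\le2\P_y\big(\rho(X(\eps))\le K_1\sqrt\eps\big)\le K\eps^{-d/2}e^{-c\rho(y)^2/\eps}.
\end{align*}
We have $\psi=T_{2\eps-s}\dot u_s$ for every $s\in(0,\eps)$. Averaging over $s$, and using \eqref{gauss} and $\rho(x)\le\rho(y)+\dist(x,y)$, we find
\begin{align}\label{psi}
\psi(x)\le K\eps^{-1-d/2}\int e^{-c\dist(x,y)^2/\eps}u_\eps(y)\,\dd y\le K\eps^{-1-d}e^{-c\rho(x)^2/\eps}.
\end{align}

\emph{Step 3: a differential inequality.} Fix a small $t$ with $f(t)>0$. We take $\eps=t^2$ and apply Lemma~\ref{entropy} at time $r=t-3\eps\ge t/2$. For all real $z$, we have $Lz/r-cz^2/\eps\le L^2\eps/(4cr^2)\le K$. By \eqref{phi} and \eqref{psi}, the two norms in $\mathcal R$ are therefore at most $t^{-K}$. Both $C/r$ and $Ct/r^2$ equal $C/t+O(1)$. Multiplying the inequality of the lemma by $t/r\le2$ gives
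\begin{align*}
\Big|t\frac{f'(t)}{f(t)}-\frac Ct\Big|\le8\Big(K_2|\ln t|-\ln f(t)-\frac Ct\Big)
\end{align*}
for a constant $K_2$ and all $t$ in some interval $(0,t_0)$ with $f(t)>0$. Define $w$ at these times by
\begin{align*}
f(t)=t^{-K_2-1}e^{-C/t-w(t)}.
\end{align*}
The preceding inequality, including the fact that its right side is nonnegative, implies that
\begin{align}\label{ode}
w(t)\ge|\ln t|,\qquad\Big|t\frac{f'(t)}{f(t)}-\frac Ct\Big|\le8w(t),\qquad|tw'(t)|\le Kw(t).
\end{align}
The first bound shows that $f(t)\le t^{-K}e^{-C/t}$ on $(0,t_0)$, and integration gives $F(t)\le t^{-K}e^{-C/t}$ for small $t$.

\emph{Step 4: comparison of $w$ and $R$.} Assume \eqref{log}. Then $f$ is positive somewhere in $(0,t_0)$. By the last bound in \eqref{ode} and Gr\"onwall's inequality, $w$ cannot become infinite inside $(0,t_0)$. Hence $f>0$ on this interval, and $w(s)\asymp w(t)$ for $s\in[t/2,2t]$ and small $t$. We integrate $f$ over $[t-t^2,t]$ for a lower bound, and over $(0,t/2]$ and $[t/2,t]$ for an upper bound. This gives
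\begin{align*}
c\,t^2e^{-C/t-Kw(t)}\le F(t)\le t^{-K}e^{-C/t}\big(e^{-C/t}+e^{-cw(t)}\big).
\end{align*}
Thus $R\le Kw$ and $\min\{C/t,cw\}\le KR$. Since $R=o(1/t)$ by \eqref{log}, we conclude that $w\asymp R$ for small $t$. The remaining assertions follow from \eqref{ode} and the definition of $w$.
\end{proof}

\section{Examples}\label{examples}

To apply Theorem~\ref{main}, it remains to bound $R$. By Proposition~\ref{density}, only a lower bound on $F$ is needed.

\subsection{Manifolds with obstacles and partially absorbing targets}

We call a diffusive FPT \emph{nondegenerate} if there are points $x_0\in U_0$ and $\xT\in\UT$ with $\dist(x_0,\xT)=L$, and a number $n_0>0$, such that for all small $r$,
\begin{align*}
\mu(B(x_0,r))\ge r^{n_0}\quad\text{and}\quad\max\big\{\operatorname{vol}(\UT\cap B(\xT,r)),\ S(\UT\cap\partial M\cap B(\xT,r))\big\}\ge r^{n_0}.
\end{align*}
The first condition holds if the searcher starts at a point, or uniformly on a Lipschitz region or surface. The second holds if the target is a finite union of closed Lipschitz regions or of closed Lipschitz patches of $\partial M$.

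\begin{theorem}\label{holder}
Let $\tau$ be a nondegenerate diffusive FPT, and let $a$ be H\"older continuous with exponent $\alpha\in(0,1]$. Then
\begin{align*}
R(t)=O(\Lambda(t))\quad\text{as }t\to0+,\qquad\text{where }\Lambda(t):=t^{-(2-\alpha)/(2+\alpha)}.
\end{align*}
In particular, \eqref{log} holds, and \eqref{half} holds if $\alpha>2/3$.
\end{theorem}

For $\alpha=1$, Corollary~\ref{cor} applies with $\nu=1/3$ and gives \eqref{sum1} and \eqref{sum2}. The proof follows the logarithmic method of Nash \cite{nash} with a moving weight, in the spirit of Norris and Stroock \cite{ns}.

\begin{proof}
Take $D=1$, and set $\delta:=t^{2/(2+\alpha)}$ and $\eps:=\delta t$. With $\Lambda=\Lambda(t)$, we have
\begin{align}\label{scales}
\frac{\delta^\alpha}{t}=\frac{t}{\delta^2}=\Lambda,\qquad\frac{\delta^2}{\eps}=\frac{\eps}{t^2}=\frac\delta t\le\Lambda,\qquad|\ln t|\le K\Lambda.
\end{align}
Since $M$ is compact, there is a unit speed shortest path from $x_0$ to $\xT$. Cut it into $n$ pieces, each compactly contained in a chart in which $M$ is either the whole chart or the region above a Lipschitz graph.

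\emph{Step 1: one piece.} Let $\omega:[0,\ell]\to M$ be one piece, and let $ct\le s\le t$. We claim that
\begin{align}\label{piece}
q_{s+2\eps}(x,y)\ge e^{-\ell^2/(4s)-K\Lambda}\quad\text{for }x\in B(\omega(0),\delta),\ y\in B(\omega(\ell),\delta).
\end{align}
In the chart, $\cL v=\sum_{i,j}\partial_i(a_{ij}\partial_jv)+\hat b\cdot\nabla v$ with $\hat b$ bounded, and the integrals defining $\mathcal G$ below are with respect to Lebesgue measure. Let $e_d$ be the vertical unit vector. For a large constant $K_3$, the Euclidean balls of radius $\delta$ centered at
\begin{align*}
z(r):=\omega(\ell r/s)+K_3\delta e_d,\quad r\in[0,s],
\end{align*}
lie in the interior of $M$. Fix a smooth $\chi$ supported in the unit ball with $\int\chi^2=1$, and let $\chi_r:=\delta^{-d/2}\chi((\cdot-z(r))/\delta)$. The function $v_r:=q_{s+\eps-r}(\cdot,y)$ is bounded above and below by positive constants, and it solves $\partial_rv=-\cL v$ weakly. Define $\mathcal G(r):=\int\chi_r^2\ln v_r$ and $\zeta:=\nabla\ln v_r$. Testing the equation with $\chi_r^2/v_r$ gives, for almost every $r$,
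\begin{align*}
\mathcal G'(r)&=\int\chi_r\zeta\cdot\big(\chi_r(\dot z-\hat b)+2a\nabla\chi_r\big)-\int|\chi_r\zeta|_a^2
\le\frac14\int\big|\chi_r(\dot z-\hat b)+2a\nabla\chi_r\big|_{a^{-1}}^2\\
&=\frac14\int\chi_r^2|\dot z-\hat b|_{a^{-1}}^2+\int\chi_r\nabla\chi_r\cdot(\dot z-\hat b)+\int|\nabla\chi_r|_a^2.
\end{align*}
Now $\int\chi_r\nabla\chi_r=0$, and $|\dot z|_{a^{-1}}^2\le(\ell/s)^2(1+K\delta^\alpha)$ on the support of $\chi_r$. Hence
\begin{align*}
\mathcal G'(r)\le\frac{\ell^2}{4s^2}(1+K\delta^\alpha)+\frac Ks+\frac K{\delta^2}.
\end{align*}
By \eqref{gauss} and \eqref{scales}, $\mathcal G(s)\ge-K\Lambda$, and so $\mathcal G(0)\ge-\ell^2/(4s)-K\Lambda$. By \eqref{gauss} again, $q_\eps(x,\cdot)\ge e^{-K\Lambda}\chi_0^2$. The Chapman--Kolmogorov equation and Jensen's inequality then give
\begin{align*}
q_{s+2\eps}(x,y)\ge e^{-K\Lambda}\int\chi_0^2v_0\ge e^{-K\Lambda+\mathcal G(0)},
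\end{align*}
which proves \eqref{piece}.

\emph{Step 2: the whole path.} Let $t':=t-(2n+1)\eps$, and use $s=\ell t'/L$ on a piece of length $\ell$. We join the pieces by the Chapman--Kolmogorov equation, integrating over balls of radius $\delta$ at the junctions. These balls have volume at least $e^{-K\Lambda}$, and $1/t'\le1/t+K\Lambda$. Therefore
\begin{align*}
q_{t-\eps}(x,y)\ge e^{-C/t-K\Lambda}\quad\text{for }x\in B(x_0,\delta),\ y\in B(\xT,\delta).
\end{align*}
By the Markov property, $F(t)\ge\E[u_\eps(X(t-\eps))]$, where $u_\eps(y)=\P_y(\tau\le\eps)$. Since $\mu(B(x_0,\delta))\ge\delta^{n_0}$ and $\sqrt\eps\le\delta$, we obtain
\begin{align}\label{almost}
F(t)\ge e^{-C/t-K\Lambda}\int_{B(\xT,\sqrt\eps)}u_\eps(y)\,\dd y.
\end{align}

\emph{Step 3: absorption.} It suffices to show that the integral in \eqref{almost} is at least $\eps^K$. If $\operatorname{vol}(\UT\cap B(\xT,\sqrt\eps))\ge\eps^{n_0/2}$, then absorption is perfect and $u_\eps=1$ on $\UT$, so this is clear. Otherwise the surface bound holds at radius $\sqrt\eps$. Let $l$ be the local time on $\UT\cap\partial M$, so that
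\begin{align*}
\E_y[l(\eps)]=\int_0^\eps\int_{\UT\cap\partial M}q_r(y,z)\,\dd S(z)\,\dd r.
\end{align*}
By \eqref{gauss}, this is at most $K\sqrt\eps$ for all $y$, and at least $\eps^K$ for $y\in B(\xT,\sqrt\eps)$. The upper bound and the Markov property give $\E_y[l(\eps)^2]\le K\sqrt\eps\,\E_y[l(\eps)]$. Hence, for small $\eps$,
\begin{align*}
u_\eps(y)\ge\E_y[1-e^{-\kappa l(\eps)}]\ge\tfrac\kappa2\E_y[l(\eps)],
\end{align*}
where we may take $\kappa=1$ if absorption is perfect. This gives the required bound. Thus $F(t)\ge e^{-C/t-K\Lambda}$, and Proposition~\ref{density} supplies the upper bound.
\end{proof}

\subsection{Diffusion in $\R^d$}

Suppose that $\dd X=b(X)\,\dd t+\sqrt{2D}\,\Sigma(X)\,\dd W$ in $\R^d$, where $b$ is bounded and $a=\Sigma\Sigma^T$ is Lipschitz and uniformly elliptic. The generator is then $D\operatorname{div}(a\nabla\,\cdot)$ plus a bounded drift. If $\R^d\setminus\UT$ is bounded, we may take $M$ to be a large ball, and the results above apply directly.

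Theorem~\ref{main} also holds for Brownian motion in $\R^d$ with a compact set $U_0$ and a disjoint closed target. To see this, choose a ball $M$ so large that the probability of leaving it by time $t$ is at most $e^{-9C/t}$ for small $t$. Let $\tau'$ be the FPT of the motion reflected in $M$. The laws of $\tau$ and $\tau'$ restricted to $[0,t]$ differ by at most $2e^{-9C/t}$ in total variation, so their functions $R$ differ by $o(1)$. By Lemma~\ref{local}, only the interval $[\theta/2,3\theta/2]$ matters for the conditional laws. There the weight $S_\sigma$ is at most $S_\sigma(\theta/2)\le e^{-\Phi(\theta)+2C/\theta}$. The weighted laws thus differ by at most $2e^{-\Phi(\theta)-4C/\theta}$ on this interval, which is exponentially small relative to \eqref{mass}.

\subsection{A circular obstacle and a rough diffusivity}\label{sharp}

We now show that the exponents above are sharp. Use coordinates $(x_1,x_2)\in(\R/2\pi\mathbb Z)\times[0,1]$, with $x_1\in[-\pi,\pi]$. Let $D=1$, $b=0$, and $X(0)=(0,0)$, and let the target $\{|x_1|\ge1\}$ be perfectly absorbing. We consider two searchers.
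\begin{enumerate}[(A)]
\item Pure diffusion in a planar annulus, with polar angle $x_1$ and radius $1+x_2$. Here $\alpha=1$.
\item Diffusion on the flat cylinder with $a=\operatorname{diag}(1-x_2^\alpha/2,\,1)$, where $\alpha\in(0,1]$.
\end{enumerate}
In both cases, the coefficient of $\partial_1^2$ in $\cL$ is a function $a_1(x_2)\le1-x_2^\alpha/2$ with $a_1(0)=1$. Hence $L=1$ and $C=1/4$.

\begin{proposition}\label{optimal}
In examples (A) and (B), we have $R(t)\asymp\Lambda(t)$ as $t\to0+$. Consequently:
\begin{enumerate}[(i)]
\item The asymptotic form \eqref{exact} fails.
\item For $m=1$ and exponential inactivation, $O$ cannot be replaced by $o$ in Theorem~\ref{main}(b). In particular, the exponent in \eqref{sum1} is optimal.
\item In example (B) with $\alpha\le2/3$, the variable $Z_\lambda$ is not conditionally asymptotically standard normal.
\end{enumerate}
\end{proposition}

\begin{proof}
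Theorem~\ref{holder} gives $R\le K\Lambda$. The coordinate $X_2$ is a reflected one-dimensional diffusion with unit diffusivity and bounded drift. We can write $X_1(t)=\sqrt2\,W(\mathcal T(t))$, where $W$ is a Brownian motion independent of $X_2$ and $\mathcal T(t)=\int_0^ta_1(X_2(s))\,\dd s$. The Gaussian maximal inequality and the bound $1/\mathcal T\ge1/t+(t-\mathcal T)/t^2$ give
\begin{align*}
F(t)\le2\E\big[e^{-1/(4\mathcal T(t))}\big]\le2e^{-1/(4t)}\,\E\Big[\exp\Big(-\frac1{8t^2}\int_0^tX_2(s)^\alpha\,\dd s\Big)\Big].
\end{align*}
Let $\delta=t^{2/(2+\alpha)}$, and divide $[0,t]$ into $\lfloor t/\delta^2\rfloor=\lfloor\Lambda(t)\rfloor$ blocks of length $\delta^2$ and a remainder. By Brownian scaling, from any position at the start of a block, there is probability at least $c$ that $X_2\ge\delta$ throughout the second half of the block. On this event the block contributes at least $\delta^{2+\alpha}/(16t^2)=1/16$ to the exponent. By the Markov property, the last expectation is at most $(1-c(1-e^{-1/16}))^{\lfloor\Lambda(t)\rfloor}$. Thus $R\ge c\Lambda$. This proves (i), and (iii) follows from Theorem~\ref{main}(c).

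For (ii), let $Q(\lambda):=\E[e^{-\lambda\tau}]$. Then $\E_\lambda[\tau]=-Q'(\lambda)/Q(\lambda)$ and $\theta=\sqrt{C/\lambda}$. If $\E_\lambda[\tau]=\theta(1+o(\theta\Lambda(\theta)))$, then integration in $\lambda$ gives $\ln Q(\lambda)=-2\sqrt{C\lambda}+o(\Lambda(\theta))$. On the other hand, Lemma~\ref{local}, \eqref{dens}, and the inequality $C/t+\lambda t\ge2\sqrt{C\lambda}$ give
\begin{align*}
Q(\lambda)\le2\int_{\theta/2}^{3\theta/2}e^{-\lambda t}f(t)\,\dd t\le\theta^{-K}e^{-2\sqrt{C\lambda}-c\Lambda(\theta)},
\end{align*}
which is a contradiction.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Obstacles and the precision of a signal}

Consider pure diffusion with gamma inactivation in a domain with reflecting obstacles, and in the same domain with the obstacles removed. Denote the FPTs by $\tau_{\rm phys}$ and $\tau_{\rm empty}$, assume that both are nondegenerate, and let $L_{\rm phys}\ge L_{\rm empty}$ be the geodesic distances. Ma et al.\ \cite{ma} conjectured, and Lawley \cite{source} proved, that the ratio of the conditional means tends to $L_{\rm phys}/L_{\rm empty}$.

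Formula \eqref{sum1} shows that the error in this limit is $O(\lambda^{-1/3})$, and \eqref{sum2} shows that the ratio of the conditional variances has the same limit. The ratio of the coefficients of variation therefore tends to $(L_{\rm empty}/L_{\rm phys})^{1/2}\le1$. Under fast inactivation, obstacles that lengthen the shortest path thus \emph{improve} the relative precision of the arrival time.

\subsection{Fastest first passage times}

Let $T_N$ be the minimum of $N$ independent copies of $\tau$. It is shown in \cite{gumbel} that, under \eqref{log}, the only possible nondegenerate limit law for $T_N$ is Gumbel. Convergence is proved there under \eqref{exact}, or under assumed bounds on derivatives of the error in \eqref{log}. For diffusive FPTs, these additional assumptions can be dropped.

\begin{corollary}
Let $\tau$ be a diffusive FPT satisfying \eqref{log}, and define $b_N$ by $F(b_N)=1/N$ for large $N$. Then $\P(T_N>b_N+xb_N^2/C)\to\exp(-e^x)$ as $N\to\infty$, for every $x\in\R$.
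\end{corollary}

\begin{proof}
By \eqref{dens}, we have $(t^2f)'=(C+o(1))f$ and $t^2f\to0$ as $t\to0+$. Integrating gives $(\ln F)'\sim C/t^2$. Hence $NF(b_N+xb_N^2/C)\to e^x$, and the claim follows from $\P(T_N>t)=(1-F(t))^N$.
\end{proof}

\subsection{Relations to prior work}

The closest earlier result is \eqref{old}, and the proof of Theorem~\ref{main}(a) uses the same localization idea as \cite{source}. For pure diffusion on a half-line with exponential inactivation, the conditional FPT has an inverse Gaussian law, so its Gaussian limit is classical. Exact conditional moments on the half-line appear in \cite{meerson,source}, and they agree with Corollary~\ref{cor}. Linn and Lawley \cite{linn} studied $\P(\tau<\sigma)$ in the context of resetting. For exponential $\sigma$, they obtained its logarithmic asymptotics under \eqref{log} and its exact asymptotics under \eqref{exact}. We are not aware of an earlier variance formula or limit law for the conditional FPT in general domains with obstacles.

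Varadhan's formula is known for very rough diffusions \cite{norris,hino}, but these results do not concern its time derivative. A recent preprint \cite[Lemma~4.5]{liyau} bounds $t\partial_t\ln q_t(x,y)$ above and below in terms of $\dist(x,y)^2/t$ on Dirichlet spaces that satisfy a Li--Yau inequality, and it also works with a regularized entropy. The constants in those two bounds differ. Our application requires the exact constant and an error of order $R(t)/t$, as in \eqref{diff}.

Lemma~\ref{entropy} combines two known ideas. The exponential weights are those of Davies \cite{davies}. The identities \eqref{i1}--\eqref{i4} are versions of the energy and entropy identities for Schr\"odinger bridges. In particular, Conforti and Tamanini \cite{ct} showed, under a curvature lower bound, that the time derivative of the entropic cost is minus the conserved energy, and they bounded this energy in terms of the cost. What we add is a bound in terms of the excess $\mathcal R$ over the geodesic cost. It holds with absorption and drift and without curvature assumptions, and it can be closed into the differential inequality \eqref{ode}. The $t^{-1/3}$ correction along a smooth convex obstacle is due to Hsu \cite{hsu} and Ikeda and Kusuoka \cite{ikeda}. Theorem~\ref{holder} shows that no Lipschitz obstacle produces a larger one.

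\subsection{Conclusion}

For a diffusive searcher, the error $R$ in Varadhan's formula bounds the error in the conditional moments and decides whether the universal Gaussian law holds. For Lipschitz diffusivities and obstacles and a nondegenerate FPT, this law always holds, and it depends on the searcher and the domain only through $L^2/D$.

Some questions remain open. We do not claim that the rate $\lambda^{-1/12}$ in \eqref{sum2} is optimal. When \eqref{half} fails, Theorem~\ref{main}(c) does not exclude a Gaussian limit with a different, geometry-dependent centering. Finally, parts (b) and (c) of Theorem~\ref{main} are proved for generators in divergence form. They cover It\^o equations with Lipschitz $\Sigma\Sigma^T$, but not general It\^o equations with merely H\"older $\Sigma\Sigma^T$, for which we obtain only part (a).

\end{document}
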